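\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{Trace}
\DeclareMathOperator{\im}{Im}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title{Feasible Exact Matrix Multiplication Below Exponent 2.7\\
by Aggregating Fast Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The asymptotically fastest matrix multiplication algorithms have base cases
far too large to use. For base cases of feasible size, Pan's exponent
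$2.773372$ stood from 1982 until Schwartz and Zwecher lowered it to $2.773177$,
and it was later lowered to $2.7587$. We obtain an exact bilinear algorithm
with rational coefficients and exponent below $2.6822$. Its base case is a
$3125\times23328\times7776$ product, which has the volume of a square product of
dimension about $8276$. We also obtain exponents below $2.7163$ and $2.7236$ at
the volumes of dimensions about $970$ and $233$, and an exponent below $2.7029$
with a square base case of dimension $30976$.
Classical trilinear aggregation superimposes copies of the na\"ive algorithm.
We superimpose algorithms that are already fast. In the main construction,
$21$ such algorithms share one set of multiplications, and all their cross terms
vanish. A group of order $21$ then turns the shared computation into a single
product. We give a fully self-contained instance with exponent below $2.6940$
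and leading coefficient below $257$.
\end{abstract}

\section{Introduction}

Strassen's algorithm \cite{strassen} multiplies $n\times n$ matrices in
$O(n^{2.808})$ operations, and the best bound today is $n^{9/4+o(1)}$
\cite{openai}. Very little of this progress is available for matrices that fit
in a computer. Following Pan \cite{pan82} and Schwartz and Zwecher \cite{sz},
we ask how small the exponent can be for an \emph{exact} algorithm whose base
case is \emph{feasible}. Schwartz and Zwecher observe that the base cases known
to them have dimension either below $10^4$ or above $10^{100}$. To our
knowledge, no published exact algorithm for a single product in the first range
has exponent below $2.75$. We show that the exponent can be brought below $2.7$.

An $\ang{a,m,b;t}$-algorithm multiplies an $a\times m$ matrix by an
$m\times b$ matrix with $t$ bilinear multiplications. We call $(amb)^{1/3}$ its
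\emph{size} and $\omega_0=3\log t/\log(amb)$ its \emph{exponent}.

\subsection{Previous Work}

\paragraph{Asymptotic techniques.}
Sch\"onhage \cite{schonhage} showed that an outer product and a long independent
inner product can be approximated together at almost the cost of the outer
product. Coppersmith and Winograd \cite{cw82} replaced the outer product by an
arbitrary algorithm; see Alman and Li \cite{almanli} for a recent treatment.
These results, like the later ones of \cite{cw90,openai}, bound the exponent
through a limit. Removing the approximation \cite{bini} and converting many
independent products into one both become cheap only in high tensor powers.

\paragraph{Feasible algorithms.}
Pan's trilinear aggregation \cite{pan78,pan80,pan82} gives a
$\ang{44,44,44;36133}$-algorithm. Schwartz and Zwecher \cite{sz} reduce the count
to $36110$, for an exponent of $2.773203$, and reach $2.773177$ at size $1936$.
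The LITA scheme, as reported in \cite{sb}, is a $\ang{32,32,32;14197}$-algorithm,
with exponent about $2.7587$. Smirnov's rectangular
$\ang{3,3,6;40}$-algorithm \cite{smirnov} has exponent about $2.7743$. Kauers,
Moosbauer and Wood \cite{kmw} improve the recursion for several small base cases
by merging products that share a factor.

We use algorithms with inner dimension two. Hopcroft and Kerr \cite{hk} give an
$\ang{n,2,n;(3n^2+n)/2}$-algorithm. Slightly better counts are known in some
formats, among them $\ang{5,2,6;47}$ and $\ang{6,2,6;56}$ over $\Q$
\cite{alphaevolve,catalogue}. None of these has a smaller exponent than
Strassen's algorithm.

\paragraph{Simultaneous products.}
Solomonik and Bl\"aser \cite{sb} read the constructions of \cite{cw90} as
aggregation schemes and obtain exact algorithms for batches of independent
products. Their largest exact example computes $105$ products of dimension
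$14641$ and saves a factor of $14.61$ over the na\"ive algorithm. This
corresponds to an exponent of about $2.720$ per product in the batch.

\subsection{Our Contribution}

\begin{theorem}\label{thm:main}
There are exact bilinear algorithms over $\Q$ with the following parameters.
\begin{enumerate}
\item[(a)] $\ang{3125,\,23328,\,7776;\ 32\,228\,506\,253}$, with exponent below $2.6822$.
\item[(b)] $\ang{3125,\,15488,\,3125;\ 10\,942\,216\,240}$, with exponent below $2.6940$.
\item[(c)] $\ang{30976,\,30976,\,30976;\ 1\,376\,256\,001\,440}$, with exponent below $2.7029$.
\end{enumerate}
\end{theorem}

Part (a) uses the known $\ang{5,2,6;47}$-algorithm as a black box. Parts (b)
and (c) are proved here in full, including their starting algorithm. At
$n=30976$, the algorithm in (c) uses fewer than $n^3/21$ multiplications, which
is less than half of $n^{2.773177}$. Table~\ref{tab:results} lists further
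instances, beginning at size $56$.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|r|r|c|}
\hline
Source or seed & Base case & Multiplications & Size & Exponent\\
\hline\hline
\cite{pan82} & $\ang{44,44,44}$ & $36\,133$ & $44$ & $2.7734$\\
\cite{sz} & $\ang{44,44,44}$ & $36\,110$ & $44$ & $2.7733$\\
\cite{sz} & $\ang{1936,1936,1936}$ & $1\,303\,676\,064$ & $1936$ & $2.7732$\\
LITA, see \cite{sb} & $\ang{32,32,32}$ & $14\,197$ & $32$ & $2.7587$\\
\hline\hline
$\ang{6,2,6;56}$ & $\ang{36,136,36}$ & $64\,848$ & $56$ & $2.7517$\\
$\ang{6,2,6;56}$ & $\ang{216,272,216}$ & $2\,810\,668$ & $233$ & $2.7236$\\
$\ang{6,2,6;56}$ & $\ang{1296,544,1296}$ & $129\,815\,392$ & $970$ & $2.7163$\\
\hline
$\ang{5,2,5;40}$ & $\ang{3125,15488,3125}$ & $10\,942\,216\,240$ & $5328$ & $2.6940$\\
$\ang{5,2,6;47}$ & $\ang{3125,23328,7776}$ & $32\,228\,506\,253$ & $\mathbf{8276}$ & $\mathbf{2.6822}$\\
$\ang{6,2,6;56}$ & $\ang{7776,36992,7776}$ & $105\,006\,313\,232$ & $13078$ & $2.6774$\\
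\hline
$\ang{5,2,5;40}$ & $\ang{30976,30976,30976}$ & $1\,376\,256\,001\,440$ & $30976$ & $2.7029$\\
\hline
\end{tabular}
\caption{Exact algorithms for one matrix product. The first four rows are earlier
results. For each new algorithm we list the \emph{seed} from which it is built.
Sizes are rounded to the nearest integer, and exponents are rounded up.}
\label{tab:results}
\end{table}

All the new rows follow from one construction, Theorem~\ref{thm:general}. It has
three steps.
\begin{enumerate}
\item We add a few multiplications to a seed algorithm, so that the same
multiplications can instead compute a long inner product. The linear algebra in
this step is that of Coppersmith and Winograd \cite{cw82}. We use it without an
approximation parameter.
\item We take $K$ tensor factors, and use $j$ of them for the inner product and
the others for the seed. The $\binom Kj$ ways of doing this can be superimposed
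with no error. Fixing a weight to obtain an exact identity is an idea that also
appears in \cite{cksu,fjm,sb}.
\item We give the same input to copies that are related by a permutation group.
Multiplications in one orbit then become equal and are united. Pan's schemes use
a cyclic group of order three in a similar way \cite{pan78,pan82}.
\end{enumerate}
The improvement comes from combining these steps with a fast seed of small inner
dimension. Such a seed needs only two additional multiplications and leaves room
for a long inner product. Its own saving is then multiplied by the saving from
aggregation.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:family} proves the
general construction, and Section~\ref{sec:instances} derives
Theorem~\ref{thm:main} and the table. Section~\ref{sec:discussion} discusses
limitations and open questions. Appendix~\ref{app:seed} gives an explicit seed,
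and Appendix~\ref{app:additive} bounds the additive complexity.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fast Matrix Multiplication}
Throughout, $\F$ is an infinite field and $[r]=\{0,\dots,r-1\}$. For vectors
$x,y,z$ indexed by the same finite set, write
$\ang{x,y,z}=\sum_\rho x_\rho y_\rho z_\rho$.

\begin{definition}
An $\ang{a,m,b;r}$-algorithm consists of linear maps
$U:\F^{a\times m}\to\F^r$, $V:\F^{m\times b}\to\F^r$ and
$W:\F^{b\times a}\to\F^r$ such that
\[
\ang{UA,VB,WC}=\tr(ABC)\qquad\text{for all }A,B,C.
\]
\end{definition}

To run the algorithm, one forms the $r$ products $(UA)_\rho(VB)_\rho$ and applies
$W^T$ to obtain the entries of $AB$. This remains valid when the entries are
matrix blocks, so the algorithm can be used recursively.

\begin{fact}\label{fact:tensor}
The triple product is multiplicative:
\[
\ang{x\otimes x',\,y\otimes y',\,z\otimes z'}=\ang{x,y,z}\ang{x',y',z'}.
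\]
In particular, the tensor product of an $\ang{a,m,b;r}$-algorithm and an
$\ang{a',m',b';r'}$-algorithm is an $\ang{aa',mm',bb';rr'}$-algorithm.
\end{fact}

\begin{fact}[\cite{hm}]\label{fact:rotate}
Permuting $a,m,b$ does not change the number of multiplications needed. Using
the three cyclic rotations of an algorithm of exponent $\omega_0>2$ at successive
recursion levels multiplies $n\times n$ matrices in $O(n^{\omega_0})$ operations.
\end{fact}

\subsection{Trilinear Aggregation}
To aggregate several algorithms with the same index set, one adds their first
encodings, adds their second encodings, and multiplies the sums entrywise. The
resulting trilinear form contains \emph{cross terms}, whose three factors do not
all come from the same algorithm. These must vanish or be subtracted.

Terms with equal first and second factors are \emph{kin} \cite{pan80}. Any number
of them can be united into one multiplication, because
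$\sum_i xyz_i=xy\sum_i z_i$.

\section{A Family of Algorithms Based on Aggregating Fast Algorithms}
\label{sec:family}

Fix an $\ang{a,m,b;r}$-algorithm $(U,V,W)$, the \emph{seed}. Put
\[
R=r+m,\qquad k=R-m(a+b),
\]
and assume that $k\ge1$. Fix integers $0<j<K$. We index the coordinates of
$(\F^R)^{\otimes K}$ by words $\sigma:[K]\to[R]$.

\begin{definition}
The letters $0,\dots,r-1$ are \emph{ordinary}, and the other $m$ letters are
\emph{extra}. Let $\Omega$ be the set of words with extra letters in at most $j$
positions. A group $G$ of permutations of $[K]$ permutes $\Omega$ through the maps
$\sigma\mapsto\sigma\circ g$. Let $t(G)$ be the number of orbits.
\end{definition}

\begin{theorem}\label{thm:general}
Let $G$ be a group of permutations of $[K]$. Let $S_1,\dots,S_e$ be $j$-element
subsets of $[K]$ such that the $e|G|$ sets $gS_i$, for $g\in G$ and
$1\le i\le e$, are distinct. Then $e$ independent matrix products of format
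\[
\ang{a^{K-j},\ m^{K-j}k^j,\ b^{K-j}}
\]
can be computed by an exact bilinear algorithm over $\F$ with $t(G)$
multiplications.
\end{theorem}

We prove the theorem after two lemmas.

\subsection{Extending the Seed}

\begin{lemma}[cf.\ \cite{cw82}]\label{lem:extend}
There are an $\ang{a,m,b;R}$-algorithm $(U_0,V_0,W_0)$ and a
$\ang{1,k,1;R}$-algorithm $(U_1,V_1,W_1)$ with the following properties.
\begin{enumerate}
\item[(i)] If $(\alpha,\beta)\in\{0,1\}^2$ and $(\alpha,\beta)\ne(1,1)$, then
$\ang{x,y,z}=0$ for all $x\in\im U_\alpha$, $y\in\im V_\beta$ and $z\in\im W_1$.
\item[(ii)] Every vector in $\im W_0$ vanishes at the extra letters.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that each coordinate of $W$ is a nonzero linear form. Indeed, if
one is zero, we replace it by any nonzero form and replace the corresponding
coordinate of $U$ by zero.

Each coordinate of $W(vu^T)$ is then a nonzero polynomial in $u\in\F^a$ and
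$v\in\F^b$. Since $\F$ is infinite, we can fix $u,v$ at which none of them
vanishes. Define vectors of length $r+m$ by
\begin{align*}
U_0A&=(UA,\ A^Tu), & V_0B&=(VB,\ Bv),\\
W_0C&=(WC,\ 0), & w&=\bigl(W(vu^T),\ -1,\dots,-1\bigr).
\end{align*}
Then $(U_0,V_0,W_0)$ is an $\ang{a,m,b;R}$-algorithm that satisfies (ii).

All entries of $w$ are nonzero, so the symmetric bilinear form
$\phi(x,y)=\ang{x,y,w}$ on $\F^R$ is nondegenerate. The subspaces $P=\im U_0$ and
$Q=\im V_0$ are orthogonal under $\phi$, because
\[
\phi(U_0A,V_0B)=\tr(ABvu^T)-u^TABv=0 .
\]
Restrict $\phi$ to $Q^\perp\times P^\perp$. The left kernel of this restriction is
$Q^\perp\cap(P^\perp)^\perp=Q^\perp\cap P=P$. Its rank is therefore
\[
\dim Q^\perp-\dim P=R-\dim Q-\dim P\ \ge\ R-mb-am=k .
\]
Hence there are $p_1,\dots,p_k\in Q^\perp$ and $q_1,\dots,q_k\in P^\perp$ with
$\phi(p_s,q_{s'})=\delta_{s,s'}$. For $x,y\in\F^k$ and $z\in\F$, set
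\[
U_1x=\sum_s x_sp_s,\qquad V_1y=\sum_s y_sq_s,\qquad W_1z=zw .
\]
Then $\ang{U_1x,V_1y,W_1z}=z\sum_sx_sy_s$, so this is a
$\ang{1,k,1;R}$-algorithm. The three cases of (i) are
$\phi(P,Q)=0$, $\phi(Q^\perp,Q)=0$ and $\phi(P,P^\perp)=0$.
\end{proof}

\subsection{The Aggregation Step}

Lemma~\ref{lem:extend} gives no control over cross terms whose third factor lies
in $\im W_0$. The next lemma shows that none is needed when all the aggregated
algorithms use the inner product equally often.

For a $j$-element set $S\subseteq[K]$ with indicator function $1_S$, define
\[
U_S=\bigotimes_{p\in[K]}U_{1_S(p)},\qquad
V_S=\bigotimes_{p\in[K]}V_{1_S(p)},\qquad
W_S=\bigotimes_{p\in[K]}W_{1_S(p)} .
\]
By Fact~\ref{fact:tensor}, $(U_S,V_S,W_S)$ is an
$\ang{a^{K-j},m^{K-j}k^j,b^{K-j};R^K}$-algorithm.

\begin{lemma}\label{lem:cross}
Let $S,S',S''$ be $j$-element subsets of $[K]$ that are not all equal. Then
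$\ang{x,y,z}=0$ for all $x\in\im U_S$, $y\in\im V_{S'}$ and $z\in\im W_{S''}$.
\end{lemma}

\begin{proof}
If $S''\subseteq S\cap S'$, the three sets would be equal, as they have the same
cardinality. So there is a position $p\in S''$ with
$(1_S(p),1_{S'}(p))\ne(1,1)$. By linearity, we may take $x,y,z$ to be tensor
products of vectors from the images at the individual positions. Their triple
product then factors over the positions. The factor at $p$ is zero by
Lemma~\ref{lem:extend}(i).
\end{proof}

\subsection{The Uniting Step}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $G$ act on $(\F^R)^{\otimes K}$ by $(gf)(\sigma)=f(\sigma\circ g)$. This
action moves the tensor factor at position $p$ to position $g(p)$. It therefore
maps $\im U_S$ onto $\im U_{gS}$ and $\im V_S$ onto $\im V_{gS}$.

For matrices $A_i,B_i,C_i$ of the appropriate formats, put
\[
X=\sum_{i=1}^e\sum_{g\in G}g\,(U_{S_i}A_i),\qquad
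Y=\sum_{i=1}^e\sum_{g\in G}g\,(V_{S_i}B_i),\qquad
Z=\sum_{i=1}^eW_{S_i}C_i .
\]
Expand $\ang{X,Y,Z}$. By Lemma~\ref{lem:cross}, the term
\[
\ang{g(U_{S_i}A_i),\ g'(V_{S_{i'}}B_{i'}),\ W_{S_{i''}}C_{i''}}
\]
vanishes unless $gS_i=g'S_{i'}=S_{i''}$. By hypothesis, this happens only when
$i=i'=i''$ and $g=g'=1$. Thus
\[
\ang{X,Y,Z}=\sum_{i=1}^e\tr(A_iB_iC_i).
\]

By Lemma~\ref{lem:extend}(ii), the vector $W_{S_i}C_i$ vanishes at every word
that has an extra letter outside $S_i$. So $Z$ is supported on $\Omega$. The
vectors $X$ and $Y$ are $G$-invariant for all inputs, so the terms in each orbit
are kin. Choosing one word $\sigma_O$ from each orbit $O\subseteq\Omega$, we obtain
\[
\sum_{i=1}^e\tr(A_iB_iC_i)
=\sum_O X(\sigma_O)\,Y(\sigma_O)\sum_{\sigma\in O}Z(\sigma).
\]
The three factors in each summand are linear in the $A_i$, the $B_i$ and the
$C_i$, respectively. There are $t(G)$ summands.
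\end{proof}

\begin{remark}\label{rem:saving}
Suppose that the sets $gS_i$ exhaust the $j$-element subsets of $[K]$. In our
examples $t(G)$ is close to $R^K/|G|$, so the saving over the na\"ive algorithm
is close to
\[
\binom Kj\left(\frac{amb}{R}\right)^{K-j}\left(\frac kR\right)^{j}.
\]
For a na\"ive seed the middle factor is less than $1$. For the seed
$\ang{5,2,6;47}$ with $K=7$ and $j=2$, the three factors are about $21$, $2.75$
and $0.30$.
\end{remark}

\section{Algorithms With Feasible Base Cases}\label{sec:instances}

From now on the seed is an $\ang{a,2,b;r}$-algorithm. There are two extra letters,
and $k=r+2-2(a+b)$. The seeds that we use give the following values.
\[
\begin{array}{c|ccc}
\text{seed}&\ang{5,2,5;40}&\ang{5,2,6;47}&\ang{6,2,6;56}\\ \hline
k&22&27&34
\end{array}
\]
By Burnside's lemma, $t(G)$ is the average over $g\in G$ of the number of words
in $\Omega$ fixed by $g$. A word is fixed by $g$ exactly when it is constant on
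each cycle of $g$.

\subsection{Aggregating Twenty-One Algorithms}

\begin{corollary}\label{cor:21}
An $\ang{a,2,b;r}$-algorithm with $k\ge1$ yields an
$\ang{a^5,32k^2,b^5;t}$-algorithm, where
\[
t=\frac{r^7+14r^6+84r^5+14r^2(r+2)+6r}{21}.
\]
\end{corollary}

\begin{proof}
Take $K=7$, $j=2$, $e=1$ and $S_1=\{0,1\}$. Let $G$ consist of the $21$ maps
$p\mapsto\alpha p+\beta$ of $\Z_7$ with $\alpha\in\{1,2,4\}$. An affine map that
fixes $0$ and $1$ is the identity, and one that exchanges them has $\alpha=-1$.
So the sets $gS_1$ are distinct, and Theorem~\ref{thm:general} applies.

The identity fixes all
$|\Omega|=r^7+7\cdot2r^6+21\cdot4r^5$ words. Each of the $14$ maps with
$\alpha\ne1$ has one fixed point and two cycles of length three. A cycle of
length three cannot carry an extra letter, so such a map fixes $r^2(r+2)$ words.
Each of the $6$ nontrivial translations is a cycle of length seven and fixes $r$
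words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Apply Corollary~\ref{cor:21} over $\Q$. The seed $\ang{5,2,6;47}$ gives the format
$\ang{3125,23328,7776}$ and
\[
t=\frac{676\,797\,115\,657+1\,515\,374+282}{21}=32\,228\,506\,253 .
\]
Its exponent is
\[
\frac{3\ln t}{\ln(60^5\cdot27^2)}<\frac{3\cdot24.1962}{27.0633}<2.6822 .
\]
The seed $\ang{5,2,5;40}$ of Appendix~\ref{app:seed} gives the format
$\ang{3125,15488,3125}$ and
\[
t=\frac{229\,785\,600\,000+940\,800+240}{21}=10\,942\,216\,240 .
\]
Its exponent is
\[
\frac{3\ln t}{\ln(50^5\cdot22^2)}<\frac{3\cdot23.1160}{25.7421}<2.6940 .\qedhere
\]
\end{proof}

The seed $\ang{6,2,6;56}$ gives the row of size $13078$ in
Table~\ref{tab:results} in the same way.

\subsection{A Square Base Case}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Use the seed $\ang{5,2,5;40}$ with $K=8$ and $j=2$. Let $G=\Z_7$ rotate the
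positions $0,\dots,6$ and fix position $7$. The sets $\{0,1\}$, $\{0,2\}$,
$\{0,3\}$ and $\{0,7\}$ have $28$ distinct translates. By
Theorem~\ref{thm:general}, four independent products of format
$\ang{15625,30976,15625}$ can be computed with
\[
t=\frac{40^8+16\cdot40^7+112\cdot40^6+6\cdot40\cdot42}{7}
 =1\,376\,256\,001\,440
\]
multiplications. A product of format $\ang{31250,30976,31250}$ splits into four
such products, by halving the rows of the first matrix and the columns of the
second. Padding with zeros gives a $\ang{30976,30976,30976;t}$-algorithm. Its
exponent is $\ln t/\ln30976<27.9504/10.34096<2.7029$.
\end{proof}

\subsection{Smaller Base Cases}

\begin{corollary}\label{cor:cyclic}
For every $K\ge2$, an $\ang{a,2,b;r}$-algorithm with $k\ge1$ yields an
$\ang{a^{K-1},2^{K-1}k,b^{K-1};t}$-algorithm, where
\[
t=2r^{K-1}+\frac1K\sum_{d\mid K}\varphi(d)\,r^{K/d}
\]
and $\varphi$ is Euler's function.
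\end{corollary}

\begin{proof}
Take $j=1$, $e=1$, $S_1=\{0\}$, and let $G=\Z_K$ act by rotation. The words with
exactly one extra letter form $2r^{K-1}$ orbits. For the words with none, observe
that $G$ has $\varphi(d)$ elements of order $d$, and each of them fixes $r^{K/d}$
such words.
\end{proof}

The seed $\ang{6,2,6;56}$ with $K=3,4,5$ gives the rows of sizes $56$, $233$ and
$970$ in Table~\ref{tab:results}.

\section{Discussion}\label{sec:discussion}

Among exact algorithms of size below $10^4$, our construction lowers the exponent
from $2.7732$ in \cite{sz}, and $2.7587$ for LITA, to below $2.6822$. The seeds
themselves all have exponents above Strassen's. What makes them useful is that
$m$ is small relative to $r$, while $k$ is more than half of $R$.

The results have three limitations.
\begin{itemize}
\item The base cases with exponent below $2.7$ are rectangular, and their inner
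dimension exceeds $10^4$. One recursion level can be applied as soon as the input
has the listed dimensions. As with Smirnov's algorithm, the exponent for square
matrices is obtained by rotating the format (Fact~\ref{fact:rotate}), and a full
round of three levels is far beyond feasible size. Theorem~\ref{thm:main}(c) is
our bound for a feasible square product.
\item The algorithm in Theorem~\ref{thm:main}(b) has leading coefficient below
$257$ in the standard basis (Appendix~\ref{app:additive}). The corresponding
figure in \cite{sz} is about $736$, but a sparse decomposition reduces it there to
about $8$. We have not obtained such a reduction.
\item We have not implemented the algorithms or analyzed their numerical
stability.
\end{itemize}

\paragraph{Future Work.}
Theorem~\ref{thm:general} uses the seed as a black box, and
Remark~\ref{rem:saving} gives a new objective for computer searches over small
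formats. It would also help to find an extension as in Lemma~\ref{lem:extend}
with one extra multiplication in place of two. The lemma leaves much freedom in
the choice of $u$, $v$, $p_s$ and $q_s$, which could be used to improve sparsity
and stability. Finally, it remains open whether exponent $2.7$ can be reached
with a square base case of dimension below $1000$.

\begin{thebibliography}{99}\small

\bibitem{almanli} J. Alman and B. Li.
Asymptotic rank speedup theorems, revisited. arXiv:2605.21738, 2026.

\bibitem{bini} D. Bini.
Relations between exact and approximate bilinear algorithms. Applications.
\emph{Calcolo} 17, 1980.

\bibitem{cksu} H. Cohn, R. Kleinberg, B. Szegedy and C. Umans.
Group-theoretic algorithms for matrix multiplication. \emph{FOCS}, 2005.

\bibitem{cw82} D. Coppersmith and S. Winograd.
On the asymptotic complexity of matrix multiplication.
\emph{SIAM J. Comput.} 11, 1982.

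\bibitem{cw90} D. Coppersmith and S. Winograd.
Matrix multiplication via arithmetic progressions.
\emph{J. Symbolic Comput.} 9, 1990.

\bibitem{fjm} C. Flavi, J. Jelisiejew and M. Micha{\l}ek.
Symmetric powers: structure, smoothability, and applications. 2025.

\bibitem{hk} J. Hopcroft and L. Kerr.
On minimizing the number of multiplications necessary for matrix multiplication.
\emph{SIAM J. Appl. Math.} 20, 1971.

\bibitem{hm} J. Hopcroft and J. Musinski.
Duality applied to the complexity of matrix multiplication and other bilinear
forms. \emph{SIAM J. Comput.} 2, 1973.

\bibitem{kmw} M. Kauers, J. Moosbauer and I. Wood.
Exploiting the structure in tensor decompositions for matrix multiplication.
arXiv:2602.11041, 2026.

\bibitem{alphaevolve} A. Novikov et al.
AlphaEvolve: a coding agent for scientific and algorithmic discovery.
arXiv:2506.13131, 2025.

\bibitem{openai} OpenAI.
An upper bound of $9/4$ for the matrix multiplication exponent. Preprint, 2026.

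\bibitem{pan78} V. Pan.
Strassen's algorithm is not optimal. \emph{FOCS}, 1978.

\bibitem{pan80} V. Pan.
New fast algorithms for matrix operations. \emph{SIAM J. Comput.} 9, 1980.

\bibitem{pan82} V. Pan.
Trilinear aggregating with implicit canceling for a new acceleration of matrix
multiplication. \emph{Comput. Math. Appl.} 8, 1982.

\bibitem{schonhage} A. Sch\"onhage.
Partial and total matrix multiplication. \emph{SIAM J. Comput.} 10, 1981.

\bibitem{sz} O. Schwartz and E. Zwecher.
Towards faster feasible matrix multiplication by trilinear aggregation.
arXiv:2508.01748, 2025.

\bibitem{catalogue} A. Sedoglavic.
Yet another catalogue of fast matrix multiplication algorithms, entries
$2\times5\times6$ and $2\times6\times6$. \url{https://fmm.univ-lille.fr}.

\bibitem{smirnov} A. Smirnov.
The bilinear complexity and practical approximation of matrix multiplication.
\emph{Comput. Math. Math. Phys.} 53, 2013.

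\bibitem{sb} E. Solomonik and M. Bl\"aser.
Simultaneous matrix multiplication by tensor contraction aggregation.
arXiv:2610.26563, 2026.

\bibitem{strassen} V. Strassen.
Gaussian elimination is not optimal. \emph{Numer. Math.} 13, 1969.

\end{thebibliography}

\appendix

\section{Explicit Description of the Seed}\label{app:seed}

The following bound is due to Hopcroft and Kerr \cite{hk}. We include a short
proof over $\Q$, which also supplies the operation counts for
Appendix~\ref{app:additive}.

\begin{claim}\label{claim:seed}
For every $n$ there is an $\ang{n,2,n;(3n^2+n)/2}$-algorithm over $\Q$.
\end{claim}

\begin{proof}
Write row $i$ of $A$ as $(x_i,x_i')$ and column $l$ of $B$ as $(y_l',y_l)^T$. The
entries of $AB$ are $c_{il}=x_iy_l'+x_i'y_l$. With $\xi_i=x_i'-i\,x_i$ and
$\eta_l=y_l'+l\,y_l$, they become
\[
c_{il}=x_i\eta_l+\xi_iy_l+(i-l)x_iy_l .
\]
Compute the products
\begin{align*}
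P_i&=x_i\eta_i,\qquad Q_i=\xi_iy_i &&\text{for each } i,\\
N_{il}=N_{li}&=(\xi_i+\xi_l)(\eta_i+\eta_l) &&\text{for } i<l,\\
M_{il}&=\bigl((i-l)x_i+\xi_i+\xi_l\bigr)\bigl((i-l)y_l+\eta_i+\eta_l\bigr)
 &&\text{for } i\ne l.
\end{align*}
There are $2n+\binom n2+n(n-1)=(3n^2+n)/2$ of them. Expanding $M_{il}$ gives
$M_{il}=N_{il}+(i-l)(c_{il}+P_i+Q_l)$. Therefore
\[
c_{ii}=P_i+Q_i,\qquad
c_{il}=\frac{M_{il}-N_{il}}{i-l}-P_i-Q_l\quad(i\ne l).\qedhere
\]
\end{proof}

For $n=5$, one may take $u=(1,1,1,1,1)^T$ and $v=(1,2,3,4,5)^T$ in
Lemma~\ref{lem:extend}. In $u^TABv$, the coefficients of $M_{il}$, $N_{il}$, $P_i$
and $Q_l$ are then $v_l/(i-l)$, $1$, $2v_i-15$ and $-3v_l$. All are nonzero.

\section{Additive Complexity}\label{app:additive}

A \emph{linear operation} is an addition, a subtraction, or a multiplication by a
constant.

\begin{claim}
Let $t=10\,942\,216\,240$. The algorithm of Theorem~\ref{thm:main}(b) can be
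executed with at most $254t$ linear operations. With $\ell$ recursion levels, it
computes a product of format $\ang{3125^\ell,15488^\ell,3125^\ell}$ in fewer than
$257\,t^\ell$ arithmetic operations.
\end{claim}

\begin{proof}
Here $R=42$, $k=22$, $S=\{0,1\}$ and $R^7<21.07t$. By the formulas in
Claim~\ref{claim:seed}, the map $U_0:\Q^{10}\to\Q^{42}$ costs at most $78$ linear
operations: $10$ for the $\xi_i$, $10$ for their pairwise sums, $40$ for the first
factors of the $M_{il}$, and $18$ for $A^Tu$. The same bound holds for $V_0$. The
map $W_0^T:\Q^{42}\to\Q^{25}$ costs at most $4\cdot20+5=85$. We treat $U_1$, $V_1$
and $W_1^T$ as dense matrices.

\emph{Encoding.} Compute $U_SA$ one tensor factor at a time, starting with the two
factors $U_1$. These two cost at most
$(22+42)\cdot10^5\cdot2\cdot42\cdot22<1.1t$. The five factors $U_0$ cost at most
\[
78\sum_{i=0}^{4}42^{6-i}\,10^{i}<\frac{78\,R^7}{32}<51.4t .
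\]
Each value $X(\sigma_O)$ is a sum of $21$ entries of $U_SA$, which adds $20t$. So
encoding $A$ costs less than $72.5t$, and the same holds for $B$.

\emph{Decoding.} Assign the product $X(\sigma_O)Y(\sigma_O)$ to every word of $O$,
and zero to the words outside $\Omega$. By the proof of
Theorem~\ref{thm:general}, applying $W_S^T$ to this vector gives the entries of
$AB$. Apply the five factors $W_0^T$ first, at a cost of at most
\[
85\sum_{i=0}^{4}42^{6-i}\,25^{i}<\frac{85\,R^7}{17}<105.4t .
\]
The two factors $W_1^T$ then cost at most $(42+1)\cdot25^5\cdot83<3.2t$. The total
for encoding and decoding is less than $254t$.

\emph{Recursion.} Each of the three matrices in the base case has at most
$s=3125\cdot15488<t/226$ entries. The total cost $L_\ell$ of $\ell$ levels
therefore satisfies $L_0=1$ and $L_\ell\le tL_{\ell-1}+254\,t\,s^{\ell-1}$. Hence
\[
L_\ell\le t^\ell\Bigl(1+\frac{254}{1-s/t}\Bigr)<257\,t^\ell.\qedhere
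\]
\end{proof}

\end{document}
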